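\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\e}{\varepsilon}
\newcommand{\s}{\sigma}
\DeclareMathOperator{\curl}{curl}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title[A short proof of the inviscid LDP]{A short proof of the inviscid large deviation principle for 2D stochastic Navier--Stokes equations with free boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

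\begin{abstract}
We give a short proof of the large deviation principle of Bessaih and Millet for the 2D stochastic Navier--Stokes equations with viscosity $\nu\to0$ and a multiplicative noise of size $\sqrt\nu$. A deterministic stability property of the controlled Euler equation and one supermartingale replace the uniform $H^{1,q}$ moments, the tightness argument and the change of probability space. The principle is obtained uniformly in time, in $C([0,T];H^{1/2})$.
\end{abstract}
\maketitle

\section{Introduction}

When the viscosity of a fluid in a bounded domain tends to zero, the limit depends on what happens at the wall. Under the free boundary condition the wall creates no vorticity, so that in dimension two the enstrophy stays bounded and the flow approaches a solution of the Euler equation. With a small random force, one can then ask how unlikely it is for the flow to follow any other path.

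Let $D\subset\RR^2$ be a bounded domain with smooth boundary and outer normal $n$. We consider
\begin{equation}\label{NS}
\begin{cases}
\partial_tu-\nu\Delta u+(u\cdot\nabla)u+\nabla p=\sqrt\nu\,\s_\nu(t,u)\,\partial_tW,\quad \nabla\cdot u=0&\text{in }[0,T]\times D,\\
u\cdot n=0,\quad\curl u=0&\text{on }[0,T]\times\partial D,
\end{cases}
\end{equation}
where $W$ is a Wiener process, $\s_\nu$ tends to some $\s_0$, and the initial velocity $\zeta$ has bounded vorticity. Bessaih and Millet \cite[Theorem 5.2]{BM} proved that the solutions satisfy a large deviation principle (LDP) as $\nu\to0$, for the topology of $L^2(0,T;H^{1/2})$. The cost of a path is the least energy of a control $h$ that produces it through
\begin{equation}\label{Euler0}
\partial_tu+(u\cdot\nabla)u+\nabla p=\s_0(t,u)h(t).
\end{equation}
Our purpose is to prove their theorem in a simpler way.

For a fixed viscosity, small noise LDPs for planar fluids go back to works such as \cite{SS,CM}, which use the weak convergence method of Budhiraja and Dupuis \cite{BD}. Viscosity and noise were sent to zero together in \cite{BMshell}, for shell models. After \cite{BM}, the stochastic inviscid limit with Navier friction was studied in \cite{CT}. Butori and Luongo \cite{BL} obtained an inviscid LDP in $C([0,T];L^2)$ for no-slip walls, with additive noise, smoother data and a hypothesis of Kato type. We know of no proof of the theorem of \cite{BM} other than the original one.

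That proof bounds the moments of the controlled stochastic equation in $H^{1,q}$, uniformly in $\nu$, by means of It\^o's formula in $L^q$. It derives tightness from fractional Sobolev estimates in time, changes the probability space with the Skorohod--Jakubowski theorem, and identifies the limit term by term. Compactness of the level sets takes a second set of estimates.

None of these steps is needed. The solution of \eqref{Euler0} with bounded vorticity is unique among \emph{all} solutions bounded in $H^1$. By the Arzel\`a--Ascoli theorem, it follows that any path which is bounded in $H^1$ and nearly satisfies \eqref{Euler0} is close to that solution, uniformly over controls of bounded energy. This statement is deterministic, so we can apply it to each trajectory of the controlled stochastic equation. It remains to check that, with high probability, the trajectory is bounded in $H^1$ and the stochastic integral is small. One supermartingale gives both facts. The same compactness lemma also constructs the solution of \eqref{Euler0} and shows that it depends continuously on $h$.

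The ingredients are classical, and the contribution lies in their arrangement. The uniqueness argument is that of Yudovich \cite{Yu}, and it is well known to involve the gradient of only one of the two solutions. The approximation of the Euler equation by \eqref{NS} is found in \cite{Lions,Bardos}. Applying Arzel\`a--Ascoli pathwise to an equation with a vanishing error is the device of Kushner and Clark \cite{KC} in stochastic approximation. We use the criterion of \cite{BD} in the form given by Matoussi, Sabbagh and Zhang \cite{MSZ}. No result of \cite{BM} is used.

Section \ref{s2} sets up the model and proves the enstrophy bound. Section \ref{s3} treats the inviscid problem. Section \ref{s4} checks that, for fixed $\nu$, the paths lie in the space in which \cite{BM} states the LDP; it plays no part in the limit $\nu\to0$. The theorem is stated and proved in Section \ref{s5}. The Appendix contains the three general results that we quote.

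\section{Description of the model}\label{s2}

\subsection{Notations}
We write $\|\cdot\|_q$ for the norm of $L^q(D)$, and $|\cdot|$, $(\cdot,\cdot)$ for the norm and scalar product of $L^2(D)$. Let $H$ be the space of square integrable, divergence free fields tangent to $\partial D$. Set
\[
H^{k,q}=W^{k,q}\cap H,\qquad V=H^{1,2},\qquad\cH=H^{1/2,2},\qquad \cY=\{u\in V:\curl u\in L^\infty(D)\},
\]
where $\curl u=\partial_1u_2-\partial_2u_1$. The embedding $V\subset\cH$ is compact, $\cH\subset L^4$, and $V\subset L^q$ for all $q<\infty$. We recall the Calder\'on--Zygmund estimate (see \cite{Yu,Ke}): there is $c=c(D)$ such that
\begin{equation}\label{CZ}
\|u\|_{W^{1,q}}\le c\,q\,\big(|u|+\|\curl u\|_q\big),\qquad u\in V,\quad 2\le q<\infty .
\end{equation}
We may therefore give $V$ the scalar product $((u,v))=(u,v)+(\curl u,\curl v)$, with norm $\|\cdot\|$. As usual $V\subset H\subset V'$.

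Define $A:V\to V'$ by $\langle Au,v\rangle=(\curl u,\curl v)$, so that $\|Au\|_{V'}\le\|u\|$. In $H$ this is the Stokes operator with free boundary condition \cite{Lions,Bardos}. It equals $-\Delta$ on the dense subspace $D(A)=\{u\in H^{2,2}:\curl u=0\text{ on }\partial D\}$ of $V$, and $\|u\|_{D(A)}:=|(1+A)u|$ is equivalent to the $W^{2,2}$ norm.

Define $B:V\times V\to V'$ by $\langle B(u,v),w\rangle=\int_D(u\cdot\nabla v)\cdot w\,dx$. This expression is antisymmetric in $(v,w)$. H\"older's and Sobolev's inequalities give
\begin{equation}\label{B}
\|B(u,v)\|_{V'}\le C\|u\|_4\|v\|_4,\qquad |B(u,v)|+|B(v,u)|\le C\|u\|\,\|v\|_{D(A)} .
\end{equation}
If $u\in D(A)$ and $\xi=\curl u$, then $\xi\in W^{1,2}_0$, $\curl Au=-\Delta\xi$ and $\curl B(u,u)=u\cdot\nabla\xi$. Since $(u\cdot\nabla\xi,\xi)=0$, we have
\begin{equation}\label{cancel}
\big(B(u,u),(1+A)u\big)=0,\qquad u\in D(A).
\end{equation}

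\subsection{Stochastic driving force}
Let $W$ be an $H$-valued Wiener process with trace class covariance $Q$, on a filtered probability space satisfying the usual conditions. Let $H_0=Q^{1/2}H$, with norm $|\cdot|_0$. We denote Hilbert--Schmidt operators by $L_2(H_0,\cdot)$. Let $(e_j)$ be an orthonormal basis of $H_0$ and $(\gamma_j)$ independent standard Gaussian variables. An operator $G$ belongs to the Radonifying class $R(H_0,E)$ if $\sum_j\gamma_jGe_j$ converges in mean square in $E$, and then $\|G\|^2_{R(H_0,E)}=\EE\|\sum_j\gamma_jGe_j\|_E^2$. This norm dominates the operator norm.

The set $S_M=\{h\in L^2(0,T;H_0):\int_0^T|h|_0^2\,dt\le M\}$ carries the weak topology, for which it is compact and metrizable. We let $\cA_M$ be the set of predictable processes that belong to $S_M$ a.s.

\subsection{Assumptions}
Throughout, $\zeta\in\cY$ is fixed and the family $(\s_\nu)_{\nu\ge0}$, including $\s_0$, satisfies the hypotheses of \cite[Theorem 5.2]{BM}. In our notation they read as follows, with one constant $K$ for all $t\in[0,T]$ and $\nu\ge0$.

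\smallskip\noindent\textbf{Condition (C1).} $\s_\nu\in C([0,T]\times V;L_2(H_0,H))$ and, for $u,v\in V$,
\[
\|\s_\nu(t,u)\|_{L_2(H_0,H)}^2\le K(1+|u|^2),\qquad\|\s_\nu(t,u)-\s_\nu(t,v)\|_{L_2(H_0,H)}^2\le K|u-v|^2 .
\]
\textbf{Condition (C2).} $\s_\nu\in C([0,T]\times D(A);L_2(H_0,V))$ and, for $u,v\in D(A)$,
\[
\|\s_\nu(t,u)\|_{L_2(H_0,V)}^2\le K(1+\|u\|^2),\qquad\|\s_\nu(t,u)-\s_\nu(t,v)\|_{L_2(H_0,V)}^2\le K\|u-v\|^2 .
\]
\textbf{Condition (C3q).} For every $q\in[2,\infty)$, $\s_\nu\in C([0,T]\times H^{2,q};R(H_0,H^{1,q}))$ and, for $u\in H^{2,q}$,
\[
\|\curl\s_\nu(t,u)\|_{R(H_0,L^q)}\le K\big(1+\|u\|_q+\|\curl u\|_q\big).
\]
\textbf{Condition (C4).} There are numbers $c_\nu\to0$ as $\nu\to0$ such that, for $u\in V$,
\[
\|\s_\nu(t,u)-\s_0(t,u)\|_{L(H_0,H)}\le c_\nu(1+|u|).
\]

We point out that the constant in (C3q) is understood not to depend on $q$. This is how the condition is used in \cite{BM}: the rate function is defined through Theorem 3.2 there, whose proof lets $q\to\infty$ with the constants fixed. We need this uniformity only for $\s_0$, and for the same purpose, namely uniqueness for \eqref{Euler0}.

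By density and (C1), condition (C2) holds with $V$ in place of $D(A)$. Likewise, the bound in (C3q) holds for all $u\in H^{1,q}$. Indeed, projecting smooth approximations of $u$ onto $H$ gives $u_n\in H^{2,q}$ with $u_n\to u$ in $W^{1,q}$. By (C2), the Gaussian sums associated with $\curl\s_\nu(t,u_n)$ converge in mean square in $L^2(D)$, and Fatou's lemma bounds the second moment of the $L^q$ norm of the limit. The partial sums of the limit are its conditional expectations, so they converge in mean square in $L^q$.

\subsection{Well posedness and a priori estimate}
Let $\nu>0$, $\e\ge0$, and let $\s$ be any member of the family above. Consider
\begin{equation}\label{gen}
du+\big[\nu Au+B(u,u)\big]dt=\s(t,u)\big(h(t)\,dt+\e\,dW\big),\qquad u(0)=\zeta .
\end{equation}
A solution is an adapted process with paths in $C([0,T];V)\cap L^2(0,T;D(A))$ which satisfies the integrated equation in $H$. Its vorticity $\xi=\curl u$ then belongs to $L^2(0,T;W^{1,2}_0)$ and satisfies, in $W^{-1,2}$,
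\begin{equation}\label{vort}
d\xi=\big[\nu\Delta\xi-u\cdot\nabla\xi\big]dt+\curl\s(t,u)\big(h(t)\,dt+\e\,dW\big).
\end{equation}

\begin{proposition}\label{wp}
If $h$ is bounded and deterministic, then \eqref{gen} has a unique solution.
\end{proposition}

\begin{proof}
We apply Theorem \ref{LR} to the triple $D(A)\subset V\subset H$, with duality $[f,v]=(f,(1+A)v)$, to the drift $F(t,u)=-\nu Au-B(u,u)+\s(t,u)h(t)$ and to $G=\e\s$. For $w=u-v$ we have
\[
B(u,u)-B(v,v)=B(w,w)+B(w,v)+B(v,w),\qquad [Aw,w]=\|w\|_{D(A)}^2-\|w\|^2 .
\]
Hence \eqref{B}, \eqref{cancel} and (C2) give
\begin{align*}
[F(t,u)-F(t,v),w]&\le-\nu\|w\|_{D(A)}^2+C\|v\|_{D(A)}\|w\|\,\|w\|_{D(A)}+C\|w\|^2\le C(1+\|v\|^2_{D(A)})\|w\|^2,\\
[F(t,u),u]&\le-\nu\|u\|_{D(A)}^2+C(1+\|u\|^2),\\
|F(t,u)|&\le C(1+\|u\|_{D(A)})(1+\|u\|).
\end{align*}
The conditions on $G$ are those of (C2).
\end{proof}

The choice $\s=\s_\nu$, $\e=\sqrt\nu$, $h=0$ gives the solution $u^\nu$ of \eqref{NS}. It is in particular a weak solution in the sense of \cite{BM}, so it is the process considered there. Write $u^\nu=\cG^\nu(W)$ with $\cG^\nu$ as in Theorem \ref{LR}, and set
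\[
u^\nu_h=\cG^\nu\Big(W+\nu^{-1/2}\int_0^\cdot h(s)\,ds\Big),\qquad h\in\cA_M .
\]
By Girsanov's theorem, the argument of $\cG^\nu$ is a Wiener process with covariance $Q$ under an equivalent probability. Thus $u^\nu_h$ solves \eqref{gen} with $\s=\s_\nu$ and $\e=\sqrt\nu$.

The next bound is the only estimate on the stochastic equation that has to be uniform in $\nu$. Set $R_M^2=(1+\|\zeta\|^2)e^{2KT+M}$.

\begin{proposition}\label{enstrophy}
Let $u$ solve \eqref{gen} with $\e\le1$ and $h\in\cA_M$. Then, for $t\in[0,T]$ and $R>0$,
\[
1+\EE\|u(t)\|^2\le R_M^2,\qquad\PP\Big(\sup_{t\le T}\|u(t)\|>R\Big)\le R_M^2/R^2 .
\]
In particular, $\sup_t\|u(t)\|\le R_M$ if $\e=0$ and $h$ is deterministic.
\end{proposition}

\begin{proof}
Apply It\^o's formula to $Y=1+\|u\|^2$ in the triple $D(A)\subset V\subset H$. The viscous term is nonpositive and the nonlinear term vanishes by \eqref{cancel}. By (C2), the drift of $Y$ is thus at most
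\[
2((\s h,u))+\e^2\|\s\|^2_{L_2(H_0,V)}\le2\sqrt K\,|h|_0Y+KY\le(2K+|h|_0^2)\,Y .
\]
So $Z(t)=Y(t)\exp\big(-\int_0^t(2K+|h|_0^2)\,ds\big)$ is a positive local supermartingale, hence a supermartingale. Since $Y\le e^{2KT+M}Z$, the claims follow from $\EE Z(t)\le Z(0)$ and $\PP(\sup Z\ge a)\le Z(0)/a$.
\end{proof}

\section{Well posedness of the inviscid problem}\label{s3}

This section is deterministic. Let $\cE=C([0,T];\cH)$, with its uniform distance $d$, and let
\[
\cC_R=\Big\{u\in C([0,T];H):\sup_{t\le T}\|u(t)\|\le R\Big\}.
\]
By interpolation, $\cC_R\subset\cE$. For $u\in\cC_R$ and $h\in L^2(0,T;H_0)$, define the \emph{defect}
\[
\rho(u,h)=\sup_{t\le T}\Big\|u(t)-\zeta+\int_0^tB(u,u)\,ds-\int_0^t\s_0(s,u)h\,ds\Big\|_{V'} .
\]
A solution of the controlled Euler equation
\begin{equation}\label{Euler}
u'+B(u,u)=\s_0(t,u)h,\qquad u(0)=\zeta,
\end{equation}
is a path $u\in\bigcup_R\cC_R=C([0,T];H)\cap L^\infty(0,T;V)$ with $\rho(u,h)=0$.

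\begin{lemma}\label{closure}
Let $u_n\in\cC_R$ and $h_n\to h$ in $S_M$, and suppose that $\rho(u_n,h_n)\to0$. Then a subsequence of $(u_n)$ converges in $\cE$ to a solution $u\in\cC_R$ of \eqref{Euler}.
\end{lemma}

\begin{proof}
By \eqref{B}, (C1) and the Cauchy--Schwarz inequality,
\[
\|u_n(t)-u_n(s)\|_{V'}\le C|t-s|^{1/2}+2\rho(u_n,h_n).
\]
Each $u_n$ is uniformly continuous and the last term tends to $0$, so $(u_n)$ is equicontinuous in $V'$. The closed ball of radius $R$ of $V$ is compact in $\cH$. On it, the norms of $V'$ and $\cH$ therefore define the same uniform structure. By the Arzel\`a--Ascoli theorem, a subsequence converges in $\cE$ to some $u\in\cC_R$.

Since $\cH\subset L^4$, \eqref{B} shows that $B(u_n,u_n)\to B(u,u)$ in $V'$, uniformly in time. Finally,
\[
\int_0^t\big[\s_0(s,u_n)h_n-\s_0(s,u)h\big]ds=\int_0^t\big[\s_0(s,u_n)-\s_0(s,u)\big]h_n\,ds+\int_0^t\s_0(s,u)(h_n-h)\,ds .
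\]
The first term on the right tends to $0$ in $H$ by (C1). The second tends to $0$ weakly in $H$, because $h_n\to h$ weakly. Hence $\rho(u,h)=0$.
\end{proof}

\begin{theorem}\label{euler}
For $h\in S_M$, equation \eqref{Euler} has exactly one solution $u_h$. It belongs to $\cC_{R_M}$ and its vorticity is bounded on $[0,T]\times D$. In particular, $u_h\in L^\infty(0,T;H^{1,q})$ for every $q<\infty$.
\end{theorem}

\begin{proof}
\textbf{Step 1} (Existence). Let $h_n=h\,1_{\{|h|_0\le n\}}$, and let $v_n$ solve \eqref{gen} with $\nu=1/n$, $\s=\s_0$, $\e=0$ and control $h_n$. By Proposition \ref{enstrophy}, $v_n\in\cC_{R_M}$, and so
\[
\rho(v_n,h_n)\le\frac1n\int_0^T\|Av_n\|_{V'}\,dt\le \frac{TR_M}n .
\]
By Lemma \ref{closure}, a subsequence converges in $\cE$ to a solution $v\in\cC_{R_M}$.

\smallskip\noindent
\textbf{Step 2} (Bounded vorticity). Fix $n$ and $q\ge4$, and put $\xi=\curl v_n$, $g=\curl\s_0(t,v_n)h_n$. By Sobolev's inequality and \eqref{CZ} with exponent $4$, we have $\|v_n\|_\infty\le C(|v_n|+\|\xi\|_4)$. As $D$ is bounded, (C3q) yields
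\begin{equation}\label{g}
\|g\|_q\le C\big(1+\|\xi\|_q\big)|h|_0\quad\text{for a.e. }t,
\end{equation}
where $C$ depends on neither $n$ nor $q$. The right side is integrable in time, since $\xi\in L^2(0,T;W^{1,2}_0)$.

For $k>0$, let $\beta(r)=(|r|\wedge k)^{q-1}\operatorname{sign}r$, which is Lipschitz and nondecreasing. Let $\Phi(r)=\int_0^r\beta$, and note that $(|r|\wedge k)^q\le q\Phi(r)\le|r|^q$. Test \eqref{vort} with $\beta(\xi)$. The viscous term is nonpositive, and the transport term is $\int_Dv_n\cdot\nabla\Phi(\xi)\,dx=0$. So $y=q\int_D\Phi(\xi)\,dx$ satisfies
\[
y'\le q\,\|g\|_q\,\big\||\xi|\wedge k\big\|_q^{q-1}\le q\,\|g\|_q\,y^{1-1/q}.
\]
Integrating and letting $k\to\infty$, we get $\|\xi(t)\|_q\le\|\curl\zeta\|_q+\int_0^t\|g\|_q\,ds$. By \eqref{g} and Gronwall's lemma,
\[
\|\curl v_n(t)\|_q\le\big(1+\|\curl\zeta\|_q\big)e^{C\sqrt{MT}} .
\]
Letting $n\to\infty$ and then $q\to\infty$ shows that $\curl v$ is bounded. By \eqref{CZ},
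\begin{equation}\label{gradq}
\sup_{t\le T}\|v(t)\|_{W^{1,q}}\le Cq\qquad\text{for all }q\in[2,\infty).
\end{equation}

\smallskip\noindent
\textbf{Step 3} (Uniqueness). Let $u$ be any solution; nothing is assumed on its vorticity beyond $u\in L^\infty(0,T;V)$. Set $w=u-v$ and $y=|w|^2$. Since $w\in L^\infty(0,T;V)$ and $w'\in L^2(0,T;V')$,
\[
y'=-2\langle B(w,v),w\rangle+2\big([\s_0(t,u)-\s_0(t,v)]h,w\big)\le2\|\nabla v\|_q\|w\|^2_{2q/(q-1)}+2\sqrt K\,|h|_0\,y .
\]
For $q\ge4$ we have $\|w\|^2_{2q/(q-1)}\le y^{1-2/q}\|w\|_4^{4/q}$, and $w$ is bounded in $L^4$. With \eqref{gradq}, we find $\kappa>0$, independent of $q$, such that
\[
y'\le\kappa q\,y^{1-2/q}+\kappa|h|_0\,y .
\]
For $a>0$, the function $z=(y+a)^{2/q}$ then satisfies $z'\le2\kappa+\kappa|h|_0z$. Suppose that $y(t_0)=0$. Gronwall's lemma and $a\to0$ give
\[
y(t)\le\big((t-t_0)/\tau\big)^{q/2}\quad\text{for }t\ge t_0,\qquad\text{where }\tau=(2\kappa)^{-1}e^{-\kappa\sqrt{MT}} .
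\]
Letting $q\to\infty$, we see that $y$ vanishes on $[t_0,t_0+\tau/2]\cap[0,T]$. As $y(0)=0$ and $\tau$ does not depend on $t_0$, we conclude that $u=v$.
\end{proof}

Compactness and uniqueness together give the stability property on which the proof rests.

\begin{proposition}\label{stab}
Let $M>0$.

\noindent{\rm(i)} The map $h\mapsto u_h$ is continuous from $S_M$ to $\cE$.

\noindent{\rm(ii)} For all $R,\delta>0$ there is $\eta>0$ such that
\[
h\in S_M,\quad u\in\cC_R,\quad\rho(u,h)\le\eta\qquad\Longrightarrow\qquad d(u,u_h)\le\delta .
\]
\end{proposition}

\begin{proof}
By uniqueness, every subsequential limit in Lemma \ref{closure} equals $u_h$. So in that lemma the whole sequence converges to $u_h$. Taking $u_n=u_{h_n}\in\cC_{R_M}$ proves (i).

If (ii) failed, there would be $h_n\in S_M$ and $u_n\in\cC_R$ with $\rho(u_n,h_n)\to0$ and $d(u_n,u_{h_n})>\delta$. Along a subsequence, $h_n\to h$ in $S_M$. Then both $u_n$ and $u_{h_n}$ converge to $u_h$, a contradiction.
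\end{proof}

\section{Regularity in $H^{1,q}$ for a fixed viscosity}\label{s4}

The state space of \cite{BM} consists of paths bounded in $H^{1,q}$. To check that $u^\nu$ lies in it, we may use constants that depend on $\nu$, and the smoothing of the heat semigroup is enough.

\begin{proposition}\label{reg}
For $\nu>0$ and $q\in[2,\infty)$, we have $u^\nu\in L^\infty(0,T;H^{1,q})$ a.s.
\end{proposition}

\begin{proof}
Write $u=u^\nu$, $\xi=\curl u$ and $G=\curl\s_\nu(t,u)$. Let $P_t=e^{\nu t\Delta}$ be the Dirichlet heat semigroup. Testing \eqref{vort} with its eigenfunctions gives
\[
\xi(t)=P_t\curl\zeta-\int_0^tP_{t-s}(u\cdot\nabla\xi)\,ds+\sqrt\nu\int_0^tP_{t-s}G\,dW(s).
\]
By \eqref{CZ}, it suffices to show that each of the three terms is a.s. bounded in $L^q$. For the first, this holds because $P_t$ is a contraction on $L^q$.

For the second, choose $r\in(1,2)$ with $\alpha:=\frac1r-\frac1q<\frac12$. The kernel of $P_t$ is dominated by the Gaussian kernel, so $\|P_t\|_{L^r\to L^q}\le C(\nu t)^{-\alpha}$. Moreover,
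\[
\|u\cdot\nabla\xi\|_r\le\|u\|_{2r/(2-r)}|\nabla\xi|\le C\|u\|\,\|u\|_{D(A)} .
\]
Both bounds are square integrable on $(0,T)$, and the Cauchy--Schwarz inequality applies.

For the third, (C3q) and $D(A)\subset H^{1,q}$ give $\|G\|_{R(H_0,L^q)}\le C(1+\|u\|_{D(A)})$, which is a.s. square integrable in time. The process $G$ is progressively measurable in $R(H_0,L^q)$, since this separable Banach space embeds continuously in $L_2(H_0,L^2)$. By Theorem \ref{conv}, the stochastic convolution is continuous in $L^q$.
\end{proof}

\section{Large deviations}\label{s5}

As in \cite{BM}, fix $q\in[2,\infty)$ and let
\[
\cX=C([0,T];H)\cap L^\infty(0,T;H^{1,q}\cap V)\cap L^2(0,T;\cH),
\]
endowed with the norm of $L^2(0,T;\cH)$.

\begin{definition}
A family $(u^\nu)$ of random elements of a metric space satisfies the LDP with good rate function $I$ if the sets $\{I\le M\}$, $M<\infty$, are compact and if, for $F$ closed and $O$ open,
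\[
\limsup_{\nu\to0}\nu\log\PP(u^\nu\in F)\le-\inf_FI,\qquad\liminf_{\nu\to0}\nu\log\PP(u^\nu\in O)\ge-\inf_OI .
\]
\end{definition}

The assertion on $\cX$ in the following statement is \cite[Theorem 5.2]{BM}.

\begin{theorem}\label{main}
Let $\zeta\in\cY$, and assume {\rm(C1)}, {\rm(C2)}, {\rm(C3q)} and {\rm(C4)}. Then the solutions $u^\nu$ of \eqref{NS} satisfy the LDP in $C([0,T];\cH)$, and in $\cX$, with the good rate function
\begin{equation}\label{rate}
I(u)=\inf\Big\{\frac12\int_0^T|h(s)|_0^2\,ds\ :\ h\in L^2(0,T;H_0),\ u=u_h\Big\},\qquad\inf\emptyset=+\infty .
\end{equation}
\end{theorem}

We first show that the controlled process stays near the Euler solution driven by the same control.

\begin{proposition}\label{close}
For all $M,\delta>0$,
\[
\lim_{\nu\to0}\ \sup_{h\in\cA_M}\PP\big(d(u^\nu_h,u_h)>\delta\big)=0 .
\]
\end{proposition}

\begin{proof}
Let $\nu\le1$ and $h\in\cA_M$. Write $u=u^\nu_h$ and $m(t)=\sqrt\nu\int_0^t\s_\nu(s,u)\,dW$. By \eqref{gen}, the expression inside the norm in $\rho(u,h)$ is
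\[
-\nu\int_0^tAu\,ds+\int_0^t(\s_\nu-\s_0)(s,u)h\,ds+m(t).
\]
Fix $R>0$. On the event $\{u\in\cC_R\}$, condition (C4) gives
\[
\rho(u,h)\le\nu TR+c_\nu(1+R)\sqrt{MT}+\sup_{t\le T}|m(t)| .
\]
Let $\eta$ be given by Proposition \ref{stab}(ii). For small $\nu$, the first two terms add up to at most $\eta/2$. Hence, trajectory by trajectory, $d(u,u_h)\le\delta$ unless $u\notin\cC_R$ or $\sup_t|m(t)|>\eta/2$. By Doob's inequality, (C1) and Proposition \ref{enstrophy}, $\EE\sup_t|m(t)|^2\le4\nu KTR_M^2$. Therefore, for small $\nu$ and all $h\in\cA_M$,
\[
\PP\big(d(u^\nu_h,u_h)>\delta\big)\le\frac{R_M^2}{R^2}+\frac{16\,\nu KTR_M^2}{\eta^2}.
\]
Let $\nu\to0$, and then $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Propositions \ref{stab}(i) and \ref{close} are the two hypotheses of Theorem \ref{criterion}. This gives the LDP in $\cE=C([0,T];\cH)$. Since $\cE$ embeds continuously in $L^2(0,T;\cH)$, the LDP holds in the latter space too, with the good rate function \eqref{rate}.

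By Proposition \ref{reg}, $u^\nu\in\cX$ a.s., and by Theorem \ref{euler}, $\{I<\infty\}\subset\cX$. The closed and open subsets of $\cX$ are the traces of those of $L^2(0,T;\cH)$, and taking the trace changes neither the probability of a set nor the infimum of $I$ over it. So both bounds hold in $\cX$. The level sets of $I$ are compact and contained in $\cX$, which ends the proof.
\end{proof}

\section{Appendix}

\subsection{Locally monotone equations}
The following is the case $\alpha=\beta=2$ of \cite[Theorem 1.1]{LR}. Its last sentence is the Yamada--Watanabe theorem of \cite{RSZ}.

\begin{theorem}\label{LR}
Let $\mathbb V\subset\mathbb H\subset\mathbb V'$ be a Gelfand triple of separable Hilbert spaces, with duality $[\cdot,\cdot]$. Let $F:[0,T]\times\mathbb V\to\mathbb V'$ and $G:[0,T]\times\mathbb V\to L_2(H_0,\mathbb H)$ be measurable, and continuous in the second variable. Suppose that, for some $C,\theta>0$ and all $t,u,v$,
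\begin{gather*}
2[F(t,u)-F(t,v),u-v]+\|G(t,u)-G(t,v)\|_{L_2}^2\le C(1+\|v\|_{\mathbb V}^2)\|u-v\|_{\mathbb H}^2,\\
2[F(t,u),u]+\theta\|u\|_{\mathbb V}^2\le C(1+\|u\|_{\mathbb H}^2),\qquad\|G(t,u)\|_{L_2}^2\le C(1+\|u\|_{\mathbb H}^2),\\
\|F(t,u)\|_{\mathbb V'}^2\le C(1+\|u\|_{\mathbb V}^2)(1+\|u\|_{\mathbb H}^2).
\end{gather*}
Then $du=F(t,u)\,dt+G(t,u)\,dW$, $u(0)=\zeta\in\mathbb H$, has a pathwise unique adapted solution with paths in $C([0,T];\mathbb H)\cap L^2(0,T;\mathbb V)$. There is a measurable map $\cG$ such that, for every Wiener process $W$ with covariance $Q$ on any stochastic basis, this solution is $\cG(W)$.
\end{theorem}

The It\^o formula for $\|u\|^2_{\mathbb H}$ in such a triple, used in Proposition \ref{enstrophy}, is that of Krylov and Rozovskii \cite{KR}.

\subsection{Stochastic convolutions in $L^q$}
The next result is \cite[Theorem 1.2]{NZ} for the space $L^q$. For this space it goes back to \cite{BP}. It is used only in Section \ref{s4}.

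\begin{theorem}\label{conv}
Let $q\in[2,\infty)$ and let $(P_t)$ be a strongly continuous contraction semigroup on $L^q(D)$. If $G$ is progressively measurable in $R(H_0,L^q)$ and $\int_0^T\|G\|^2_{R(H_0,L^q)}\,dt<\infty$ a.s., then $\int_0^tP_{t-s}G(s)\,dW(s)$ has a version which is continuous in $L^q$.
\end{theorem}

\subsection{The weak convergence criterion}
This is the criterion of \cite{BD}, as reformulated in \cite[Theorem 3.2]{MSZ}.

\begin{theorem}\label{criterion}
Let $(\cE,d)$ be a Polish space, let $\cG^\nu:C([0,T];H)\to\cE$ be measurable for $\nu>0$, and let $h\mapsto u_h$ map $L^2(0,T;H_0)$ to $\cE$. Suppose that, for every $M>0$:

\noindent{\rm(a)} $h\mapsto u_h$ is continuous on $S_M$;

\noindent{\rm(b)} for every family $(h_\nu)\subset\cA_M$, the distance $d\big(\cG^\nu(W+\nu^{-1/2}\int_0^\cdot h_\nu\,ds),u_{h_\nu}\big)$ tends to $0$ in probability as $\nu\to0$.

\noindent Then $\cG^\nu(W)$ satisfies the LDP in $\cE$ with the good rate function \eqref{rate}.
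\end{theorem}

The references state this in terms of a measurable map $\cG^0$ with $\cG^0(\int_0^\cdot h\,ds)=u_h$. Under (a), such a map is obtained by giving it a constant value on all other paths, because it is continuous on each of the compact sets $\{\int_0^\cdot h\,ds:h\in S_M\}$.

\end{document}
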